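\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\defterm}[1]{\textbf{\emph{#1}}}
\newcommand{\C}{\mathbf C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\hE}{\widehat{\mathcal E}}
\newcommand{\hW}{\widehat{\mathcal W}}
\newcommand{\sfE}{\widehat{\mathsf E}}
\newcommand{\sfW}{\widehat{\mathsf W}}
\newcommand{\sfM}{\mathsf M}
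\newcommand{\bL}{\mathbb L}
\newcommand{\rJ}{\mathrm J}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\RH}{\mathrm{RH}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bb}{[\![\hbar]\!]}
\newcommand{\pp}{(\!(\hbar)\!)}

\begin{document}

\title{Deformation quantization modules and the DT sheaf via rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gunningham and Safronov identified the derived tensor product of the canonical deformation quantization modules on two oriented holomorphic Lagrangians with the DT sheaf of the intersection, monodromy included. This paper gives a short proof of their theorem. By rescaling $\hbar$ and applying Moser's argument, we show that a change of quantized Darboux chart acts on the twisted de Rham complex as an ordinary change of coordinates, up to the sign prescribed by the orientations. An explicit lattice then identifies that complex with the sheaf of vanishing cycles.
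\end{abstract}

\maketitle

\section*{Introduction}

Let $L$ and $M$ be Lagrangian submanifolds of a holomorphic symplectic manifold $S$ of dimension $2n$, and fix square roots $K_L^{1/2}$ and $K_M^{1/2}$. Two constructions produce a complex of sheaves on $L\cap M$:
\begin{itemize}
\item Vanishing cycles glue to the DT sheaf $\phi_{L\cap M}$ of \cite{BBDJS,Bus14}, a perverse sheaf with a monodromy automorphism $T$.
\item The canonical deformation quantization $\sfW_S$ of \cite{PS04} has simple modules $\sfM^\lambda_L$ and $\sfM^\mu_M$ of any orders $\lambda,\mu\in\C$ \cite{Kas96,DS07}, and one may take their derived tensor product.
\end{itemize}
The main theorem of Gunningham and Safronov \cite[Theorems A and 7.1]{GS23} compares them. In its statement $\RH^{-1}$ extends scalars to $\C\pp$ and trades an automorphism for a connection in $\hbar$.

\begin{maintheorem}[Theorem \ref{thm:main}]\label{A}
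The complex $\sfM^\lambda_L\otimes^\bL_{\sfW_S}\sfM^\mu_M$ is naturally a differential perverse sheaf, and as such
\[\sfM^\lambda_L\otimes^\bL_{\sfW_S}\sfM^\mu_M\cong\RH^{-1}\bigl(\phi_{L\cap M},e^{2\pi i(\lambda+\mu)}T\bigr).\]
\end{maintheorem}

The purpose of this paper is to give a simpler proof. It consists of a local statement and a gluing statement, which are independent of each other.

\subsection*{The local model}
Locally $L$ is the zero section of $\mathrm T^*X$ and $M$ is the graph of $df$. The tensor product is then the twisted de Rham complex $\DR_f$, with differential $d-\hbar^{-1}df$.

\begin{maintheorem}[Theorem \ref{thm:local}]\label{B}
There is an isomorphism $(\DR_f,\hbar\partial_\hbar+\hbar^{-1}f)\cong\RH^{-1}(\phi_f,T)$ which commutes with pullback along biholomorphisms.
\end{maintheorem}

This isomorphism is due to Sabbah and Saito on cohomology \cite{Sab10,SS14}, and to Schefers \cite{Sch23} and Gunningham--Safronov \cite[Theorem D]{GS23} for complexes. We deduce it directly from the classical properties of the Kashiwara--Malgrange filtration.

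\subsection*{Changes of chart}
Two local models are related by a quantized contact transformation. The new point is that the tensor product cannot distinguish such a transformation from a change of coordinates on $X$.

\begin{maintheorem}[Theorem \ref{thm:transition}]\label{C}
The isomorphism $\DR_{f'}\to\DR_f$ induced by a change of chart is locally $\pm\Phi^*$, where $\Phi\colon(X,f)\to(X',f')$ is an isomorphism of critical charts. The sign is $+$ exactly when $\Phi$ preserves the orientations.
\end{maintheorem}

The DT sheaf is glued by the same rule, so Theorem \ref{A} follows. To prove Theorem \ref{C} we rescale $\hbar$ and the cotangent fibers by a parameter $s$. This joins the transformation to the identity, Moser's argument trivializes the resulting family of functions, and integration in $s$ gives a chain homotopy.

\subsection*{Relation to earlier work}
In \cite{GS23} two charts are compared inside a third one of twice the dimension. That argument uses kernels of quantized contact transformations, Maslov quadratic forms, stabilization, and the compatibility of the Thom--Sebastiani isomorphisms for microdifferential modules and for vanishing cycles. Its local part uses microlocalization along a Legendrian and the constructibility theorem of \cite{KS12}. The proof below needs none of these, nor the results of \cite{SS14}. From \cite{GS23} we take the statement, the definition of the connection, and the idea of splitting a $V$-filtration lattice by eigenvalues. The lattice we use is a step of Saito's microlocal $V$-filtration \cite{Sai94}.

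Pridham \cite{Pri25} recovers the DT sheaf from the unique self-dual quantization of an exact $(-1)$-shifted symplectic structure. He glues by a rigidity theorem in derived deformation theory and takes the local isomorphism of Theorem \ref{B} as an input. An algebraic counterpart of Theorem \ref{A} is proved in \cite{GS26}. On the side of vanishing cycles, the method of joining charts by an isotopy goes back to \cite[Section 3]{BBDJS} and \cite{KL12} and is developed in \cite{HHR24}. Moser's argument \cite{Mos65} and the rescaling of cotangent fibers are classical. What we add is that the rescaling also deforms the quantization, with an explicit Hamiltonian.

\subsection*{Conventions}
\begin{itemize}
\item $X$ is an open subset of $\C^n$ and $dx=dx_1\wedge\dots\wedge dx_n$. In a pair $(X,f)$ the holomorphic function $f$ vanishes at all points of $\Crit(f)$.
\item For a sheaf $\cF$ we put $\cF\bb=\lim_m\cF[\hbar]/\hbar^m$ and $\cF\pp=\cF\bb[\hbar^{-1}]$. For a $\cD_X$-module we put $\DR(\cF)=\Omega_X^\bullet\otimes_{\cO_X}\cF[n]$.
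\item A \defterm{differential perverse sheaf} is a $\C\pp$-linear perverse sheaf with a $\C$-linear endomorphism $D$ such that $[D,\varphi]=\hbar\,d\varphi/d\hbar$ for $\varphi\in\C\pp$.
\item $\RH^{-1}(\cF,T)=(\cF\otimes_\C\C\pp,N+\hbar\partial_\hbar)$, where $T=\exp(-2\pi iN)$ and the eigenvalues of $N$ lie in a fixed set of representatives of $\C/\mathbf Z$. Another set gives a canonically isomorphic functor: multiply each generalized eigenspace by a power of $\hbar$.
\end{itemize}

\section{Microdifferential operators and simple modules}

This section collects the microlocal calculus that we need. Lemmas \ref{lm:generators} and \ref{lm:modules} are classical (see \cite{SKK,Kas03}), and we include their short proofs.

\subsection{Quantized contact transformations}
Give $\rJ^1X$ the coordinates $(x,p,t)$ and the contact form $dt-p\,dx$. Let $\hE_X$ be the sheaf of formal microdifferential operators on $X\times\C_t$, restricted to the open set $\rJ^1X$ where $\partial_t$ is invertible. Put
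\[\hbar=\partial_t^{-1},\qquad p_i=-\hbar\partial_{x_i},\qquad\theta=\partial_tt.\]
We write operators as total symbols $\sum_{k\geq k_0}P_k(x,p,t)\hbar^k$ with $x,t$ ordered to the left. Those with $k_0=0$ form the subalgebra $\hE_X(0)$. The nonzero commutators among $x,p,t,\hbar$ are
\begin{equation}\label{eq:relations}
[x_i,p_i]=\hbar,\qquad[t,p_i]=\hbar p_i,\qquad[t,\hbar]=\hbar^2.
\end{equation}
The centralizer $\hW_X$ of $\hbar$ consists of the symbols independent of $t$. Half-densities are trivialized by $\sqrt{dx\,dt}$, so the formal adjoint $*$ fixes $x,p,t$, while $\hbar^*=-\hbar$ and $\theta^*=1-\theta$.

\begin{defn}
Let $\chi$ be a contactomorphism between open subsets of $\rJ^1X$ and $\rJ^1X'$. A \defterm{QCT} over $\chi$ is an isomorphism of filtered algebras $\Psi\colon\chi^{-1}\hE_{X'}\to\hE_X$ which induces $\chi^*$ on principal symbols, fixes $\hbar$ and commutes with $*$.
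\end{defn}

Since $\Psi$ fixes $\hbar$, it preserves $\hW$, we have $\Psi(t)-t\in\hW_X$, and $\chi$ preserves the contact form.

\begin{example}\label{ex:point}
A biholomorphism $\Phi\colon X\to X'$ and a square root $r$ of $\det d\Phi$ define the QCT $P\mapsto r\,\Phi^*(P)\,r^{-1}$. The change of variables $(x,t)\mapsto(x,t+f(x))$ defines a QCT whose contactomorphism carries $j^10$ to $j^1f$.
\end{example}

\begin{lm}\label{lm:generators}
Let $\tilde x_i,\tilde p_i,\tilde t\in\hE_X(0)$ be self-adjoint, and suppose that $\tilde x,\tilde p,\tilde t,\hbar$ satisfy the same commutation relations as $x,p,t,\hbar$. Then locally there is a unique QCT sending $(x,p,t)$ to $(\tilde x,\tilde p,\tilde t)$.
\end{lm}
\begin{proof}
The principal symbols of $\tilde x,\tilde p,\tilde t$ define a local contactomorphism $\chi$. Filter symbols by their order of vanishing at a point $w$, giving $\hbar$ weight two. The Leibniz formula shows that this filtration is multiplicative. Hence $\Psi$ must obey the following rule: the coefficient of $\hbar^k$ in $\Psi(P)$, evaluated at $w$, is unchanged when $P$ is replaced by its Taylor polynomial of weight $2k$ at $\chi(w)$.

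Polynomial symbols form the algebra presented by the commutation relations, so $\Psi$ is defined on them, and it obeys the rule. The rule extends it uniquely to all symbols, each coefficient of $\Psi(P)$ being given by holomorphic differential operators in the coefficients of $P$. The identity $\Psi(PQ)=\Psi(P)\Psi(Q)$ equates bidifferential operators and holds for polynomials, so it holds in general. The map $\Psi$ induces $\chi^*$ on principal symbols and is therefore bijective. It commutes with $*$ by uniqueness.
\end{proof}

Let $\mathfrak a^k\subset\hW_X\cap\hE_X(0)$ consist of the symbols in the $k$th power of the ideal $(p,\hbar)$.

\begin{lm}\label{lm:order}
Suppose $X=X'$ and $\chi$ fixes $j^10$ pointwise. Then a QCT over $\chi$ has the form
\begin{equation}\label{eq:ABC}
\Psi(x_i)=x_i+A_i,\qquad\Psi(p_i)=p_i+B_i,\qquad\Psi(t)=t+C
\end{equation}
with $A_i\in\mathfrak a^1$ and $B_i,C\in\mathfrak a^2$.
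\end{lm}
\begin{proof}
The operators $A_i,B_i,C$ are self-adjoint and commute with $\hbar$. Their principal symbols $a_i,b_i,c$ lie in the ideal $(p)$. Invariance of the contact form reads $dc=b\,dx+(p+b)\,da$. The right side vanishes at $p=0$, so $c\in(p)^2$. The coefficient of $dx_i$ then gives $b_i\in(p)^2$. Finally, a self-adjoint $P_0+\hbar P_1+\dots\in\hW_X$ has $P_1=-\frac12\sum_i\partial_{x_i}\partial_{p_i}P_0$, which lies in $(p)$ when $P_0\in(p)^2$.
\end{proof}

\subsection{Simple modules}
The simple module of order $\lambda$ along $j^1f$ is
\[\cC_f^\lambda=\cO_X\pp\,u_f,\qquad u_f=\partial_t^{\lambda-1/2}\delta(t-f).\]
As an $\hE_X$-module it is presented by the relations
\[\partial_{x_i}u_f=-\hbar^{-1}(\partial_if)u_f,\qquad\theta u_f=(\hbar^{-1}f+\tfrac12-\lambda)u_f.\]

\begin{lm}\label{lm:modules}
Let $\Psi$ be a QCT over $\chi$ with $\chi(j^1f)=j^1f'$, and let $r$ be a square root of the Jacobian of the induced map $X\to X'$. There is a unique $\Psi$-semilinear map $\psi\colon\chi^{-1}\cC^\lambda_{f'}\to\cC^\lambda_f$ with $\psi(u_{f'})\in(r+\hbar\cO_X\bb)u_f$, and it is an isomorphism.
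\end{lm}
\begin{proof}
The condition on $\psi$ is stable under composition, and the QCTs of Example \ref{ex:point} have evident such isomorphisms. So we may assume that $f=f'=0$, that $\chi$ fixes $j^10$ pointwise and that $r=1$. We must find $v\in(1+\hbar\cO_X\bb)u_0$ killed by the operators $\Psi(\partial_{x_i})$ and $\Theta=\Psi(\theta)+\lambda-\frac12$.

By Lemma \ref{lm:order} these act on $\cO_X\bb u_0$ as $\partial_{x_i}$ and $\hbar\partial_\hbar$, up to terms which raise the order in $\hbar$. Solving recursively, we see that reduction modulo $\hbar$ is a bijection $\ker\Theta\to\cO_X$. Let $v$ be the preimage of $1$. Then $\Psi(\partial_{x_i})v$ lies in $\ker\Theta$ and reduces to $0$, so it vanishes. This proves existence and uniqueness. The map attached to $\Psi^{-1}$ is an inverse.
\end{proof}

\section{DQ modules and their tensor product}

In this section we recall the objects on the left side of Theorem \ref{A} through their gluing data.

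\subsection{Charts and transitions}\label{sect:charts}
By \cite[Proposition 2.5.3]{DK11} a neighborhood of $L\cup M$ has a contactification $Y$ to which $L\cup M$ lifts homeomorphically as a Legendrian $\Lambda_L\cup\Lambda_M$.

A \defterm{chart} is a local isomorphism of contactifications $Y\cong\rJ^1X$ under which $\Lambda_L=j^10$ and $\Lambda_M=j^1f$, together with sections $e_L$ of $K_L^{1/2}$ and $e_M$ of $K_M^{1/2}$ which square to $dx$. It identifies the complex space $L\cap M$ locally with $\Crit(f)$. Charts exist around every point of $L\cap M$. Indeed, a polarization transverse to $L$ and $M$ identifies $S$ locally with $\mathrm T^*L$ \cite[Theorem 7.1]{Wei71}, and any two contactifications are locally isomorphic.

\begin{defn}
A \defterm{transition} $g=(\Psi,r_0,r_1)\colon(X,f)\to(X',f')$ consists of the following data, given near an open subset of $\Crit(f)$:
\begin{itemize}
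\item a QCT $\Psi$ over a contactomorphism $\chi$ with $\chi(j^10)=j^10$ and $\chi(j^1f)=j^1f'$;
\item square roots $r_0,r_1$ of the Jacobians of the maps $\chi_0,\chi_1\colon X\to X'$ induced by $\chi$ on these two Legendrians.
\end{itemize}
Lemma \ref{lm:modules} attaches to $g$ semilinear isomorphisms $\psi_0\colon\cC_0^\lambda\to\cC_0^\lambda$ and $\psi_1\colon\cC^\mu_{f'}\to\cC^\mu_f$. Here and below we omit $\chi^{-1}$ from the notation.
\end{defn}

Transitions can be composed. A biholomorphism $\Phi$ with $f'\circ\Phi=f$ gives a \defterm{point transition}, with $\Psi$ as in Example \ref{ex:point} and $r_0=r_1=r$.

The canonical quantizations of \cite{Kas96,PS04,DS07} are described in charts as follows; compare \cite[Section 7.3]{GS23}.
\begin{itemize}
\item The algebroids $\sfE_Y$ and $\sfW_S$ are $\hE_X$ and $\hW_X$. Two charts are locally glued by a QCT $\Psi$ over the change of chart.
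\item The modules $\sfM_L^\lambda$ and $\sfM_M^\mu$ are $\cC_0^\lambda$ and $\cC_f^\mu$. Their generators are given the symbols $\tau^{\lambda-1/2}\sqrt{d\tau}\,e_L$ and $\tau^{\mu-1/2}\sqrt{d\tau}\,e_M$, where $\tau$ is the symbol of $\partial_t$. The gluing maps preserve symbols. In other words, they are the maps $\psi_0,\psi_1$ of the transition
\begin{equation}\label{eq:change}
g=(\Psi,\ e'_L/e_L,\ e'_M/e_M).
\end{equation}
\end{itemize}
We make $\sfM_L^\lambda$ a right module by $vP=P^*v$.

\subsection{The connection}\label{sect:connection}
Consider the subalgebra $\hW_X\langle\theta\rangle=\bigoplus_k\hW_X\theta^k$ of $\hE_X$. Given a right and a left module over it, the formula
\[D(v\otimes m)=-v\theta\otimes m+v\otimes\theta m\]
defines an operator on their tensor product over $\hW_X$, with $[D,\varphi]=\hbar\,d\varphi/d\hbar$. A QCT changes $\theta$ by an element of $\hW_X$, so it preserves both the subalgebra and $D$.

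Now resolve $\sfM_L^\lambda$ by $\sfW_S\langle\theta\rangle$-modules which are flat over $\sfW_S$, for instance by flat $\sfW_S\langle\theta\rangle$-modules. We obtain an operator $D$ on $\sfM^\lambda_L\otimes^\bL_{\sfW_S}\sfM^\mu_M$. It does not depend on the resolution, as any two are dominated by a third. This is the differential structure of \cite[Section 4.3]{GS23}.

To compute it in a chart, set
\[\DR_f=(\Omega_X^\bullet\pp,\ d-\hbar^{-1}df)[n]\big|_{\Crit(f)}.\]
The complex $\cP=\DR(\hW_X)$ is, up to powers of $\hbar$, the Koszul complex of the regular sequence $p_1,\dots,p_n$. So $dx\otimes Q\mapsto u_0Q$ makes it a free resolution of the right $\hW_X$-module $\cC_0^\lambda$. Since $u_0\theta=(\frac12+\lambda)u_0$, the action of $\theta$ lifts to $\cP$ by $Q\cdot\theta=(\frac12+\lambda)Q-[\theta,Q]$. Tensoring with $\cC_f^\mu$ gives
\begin{equation}\label{eq:tensor}
\cC_0^\lambda\otimes^\bL_{\hW_X}\cC_f^\mu\cong\DR_f,\qquad D=\hbar\partial_\hbar+\hbar^{-1}f-\lambda-\mu.
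\end{equation}

A transition $g$ therefore induces an isomorphism $g^*=\psi_0\otimes^\bL\psi_1\colon\DR_{f'}\to\DR_f$ in the derived category, compatibly with composition. It is represented by $\alpha\otimes\psi_1$ for any $\Psi$-semilinear chain map $\alpha$ between the resolutions which lifts $\psi_0$.

\begin{example}\label{ex:pullback}
For a point transition $\psi_1=r\Phi^*$, and we may take $\alpha(\omega\otimes Q)=\Phi^*\omega\otimes\Phi^*(Q)r^{-1}$, because this map sends $dx'\otimes1$ to $dx\otimes r$. The two factors of $r$ cancel, so $g^*$ is the pullback of forms $\Phi^*$.
\end{example}

\section{Vanishing cycles and an explicit lattice}

In this section we prove Theorem \ref{B}. Write $\delta=\delta(t-f)$, and let $\phi_f$ be the perverse sheaf of vanishing cycles of $\C_X[n]$, with monodromy $T$.

\subsection{The lattice}
Let $V^k$, $k\in\mathbf Z$, be the Kashiwara--Malgrange filtration of $\cB_f=\cO_X[\partial_t]\delta$ along $t=0$. It is decreasing and exhaustive, and it has the following properties near $f^{-1}(0)$.
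\begin{itemize}
\item[(V1)] We have $tV^k\subset V^{k+1}$ and $\partial_tV^k\subset V^{k-1}$. Locally $\theta$ has a minimal polynomial on $V^k/V^{k+1}$, with roots in $[k,k+1)$.
\item[(V2)] We have $\delta\in V^0$, and each $V^k$ is a coherent $\cD_X$-module.
\item[(V3)] For $\cG=V^0/V^1$ there is a canonical isomorphism $\DR(\cG)\cong\phi_f$, under which $T=\exp(-2\pi i\theta)$.
\end{itemize}
For (V1) and (V3) see \cite{Kas83,Mal83}. Property (V2) expresses the negativity of the roots of the $b$-function and the coherence of $\cD_X[s]f^s$ over $\cD_X$ \cite{Kas76}.

Inside $\cO_X[\hbar^{\pm1}]\delta$ consider the subsheaf
\[\cV=V^0\oplus\hbar\cO_X[\hbar]\delta.\]
It contains $\cO_X[\hbar]\delta$ and is stable under $\cD_X$ and $\theta$.

\begin{lm}\label{lm:lattice}
We have $\hbar\cV\subset\cV$. There are canonical isomorphisms of $\cD_X[\hbar]$-modules $\cV/\hbar^m\cV\cong\cG[\hbar]/\hbar^m$, compatible as $m$ varies, under which $\theta$ becomes $\theta_\cG+\hbar\partial_\hbar$.
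\end{lm}
\begin{proof}
For $k\leq0$ the operator $t\partial_t=\theta-1$ is invertible on $V^k/V^{k+1}$. Hence $\partial_tw\in V^0$ implies $w\in V^1$. As $\cB_f=\cO_X\delta\oplus\partial_t\cB_f$ and $\delta\in V^0$, we get $V^0=\cO_X\delta\oplus\partial_tV^1$. Thus $\hbar\cV=V^1\oplus\hbar\cO_X[\hbar]\delta$ and $\cV/\hbar\cV=\cG$. The eigenvalues of $\theta$ on $\hbar^j\cV/\hbar^{j+1}\cV=\hbar^j\cG$ lie in $[j,j+1)$. These intervals are disjoint, so the generalized eigenspaces of $\theta$ split the $\hbar$-adic filtration of $\cV/\hbar^m\cV$.
\end{proof}

\subsection{The local comparison}
Completing the inclusion $\cO_X[\hbar]\delta\subset\cV$ and inverting $\hbar$ gives the first of two maps
\begin{equation}\label{eq:zigzag}
\cO_X\pp\delta\longrightarrow\cG\pp\longleftarrow\cG\otimes_\C\C\pp.
\end{equation}
Both commute with $\C\pp$, $\cD_X$ and $\theta$. For the first map this holds because $\hbar\partial_{x_i}$ and $\hbar\theta$ preserve $\cO_X[\hbar]\delta$ and are $\hbar$-adically continuous.

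\begin{thm}\label{thm:local}
The maps \eqref{eq:zigzag} induce quasi-isomorphisms of de Rham complexes along $\Crit(f)$. Hence there is an isomorphism of differential perverse sheaves
\[\kappa_f\colon(\DR_f,\hbar\partial_\hbar+\hbar^{-1}f)\xrightarrow{\sim}\RH^{-1}(\phi_f,T)\]
which commutes with pullback along local biholomorphisms.
\end{thm}
\begin{proof}
The stalk of a sheaf $\cF\pp$ at $z\in\Crit(f)$ is the colimit of $\cF(K)\pp$ over small closed polydiscs $K$ centered at $z$. So we may work with sections over one such $K$. The ring $\cO(K)$ is noetherian \cite{Fri67}. By Cartan's theorems, applied to a good filtration, a coherent $\cD_X$-module is acyclic on $K$ and its sections are finitely generated over $\cD(K)$. In particular $\cV(K)=\C[\hbar]V^0(K)$ is finitely generated over $\cD(K)[\hbar]$, and its $\hbar$-adic completion is $\cG(K)\bb$.

The complex $\DR(\cG)(K)$ computes the cohomology of $\phi_f$ on $K$, which is finite-dimensional. So the second map gives a quasi-isomorphism.

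For the first map we use the standard truncation of a de Rham complex. Choose finitely many generators of $\cV(K)$, including $\delta$. Let $F_j$ be their span under the operators in $\cD(K)[\hbar]$ of order at most $j$ in $\partial_x$. Filter $E=\Omega^\bullet(K)\otimes_{\cO(K)}\cV(K)$ by the subcomplexes $E_j$ with terms $\Omega^i(K)\otimes F_{j+i}$.

The associated graded complex is the Koszul complex of $\xi_1,\dots,\xi_n$ on the finitely generated $\cO(K)[\hbar][\xi]$-module $\operatorname{gr}^F\cV(K)$. Its cohomology is finitely generated and killed by the $\xi_i$, so it occurs for only finitely many $j$. Therefore $E_j\to E$ is a quasi-isomorphism for some $j\geq0$. Neither complex has $\hbar$-torsion, so the map remains a quasi-isomorphism modulo each $\hbar^m$, and hence after completion.

The terms of $E_j$ are finitely generated over $\cO(K)[\hbar]$, so for some $N$ we have
\[\Omega^\bullet(K)[\hbar]\delta\subset E_j\subset\hbar^{-N}\Omega^\bullet(K)[\hbar]\delta.\]
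Thus, after completing and inverting $\hbar$, the map $E_j\to E$ becomes
\[\Omega^\bullet(K)\pp\delta\longrightarrow\Omega^\bullet(K)\otimes_{\cO(K)}\cG(K)\pp,\]
which is the map in question. Now apply (V3). Neither \eqref{eq:zigzag} nor (V3) involves coordinates, so $\kappa_f$ is natural.
\end{proof}

\section{Transitions in families}

In this section we prove Theorem \ref{C}.

\subsection{Homotopy invariance}
Let $U\subset\C$ be a connected open set with coordinate $s$, and put $q=-\hbar\partial_s$. A \defterm{family} of transitions is a transition $k$ between two pairs of the form $(X\times U,F)$ whose QCT fixes $s$. The QCT then preserves the centralizer of $s$, which consists of the symbols independent of $q$. Reducing it and $r_0,r_1$ modulo $s-s_0$ gives a transition $k_{s_0}$ on $X$. The maps $\psi_0,\psi_1$ of $k$ reduce to those of $k_{s_0}$, by the uniqueness in Lemma \ref{lm:modules}.

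\begin{prop}\label{prop:homotopy}
Let $f$ be independent of $s$ and let $z\in\Crit(f)$. Let $k$ be a family of transitions from $(X\times U,f)$ to itself, defined near $\{z\}\times U$, which fixes the points of $\Crit(f)\times U$. Then the germ at $z$ of $k_s^*\colon\DR_f\to\DR_f$ is independent of $s$.
\end{prop}
\begin{proof}
It suffices to work on $Z\times\Delta$, where $Z$ is a small neighborhood of $z$ in $\Crit(f)$ and $\Delta\subset U$ is a small disc. Let $\cR\subset\hW_{X\times U}$ be the centralizer of $s$. The operator $h=\partial_s-\Psi(\partial_s)$ lies in $\cR$, and $h^*=-h$.

The de Rham complex $\cP$ of $\cR$ in the $x$ variables is a finite free resolution of the right $\cR$-module $\cC_0^\lambda$. Lift $\psi_0$ to a $\Psi$-semilinear chain map $\alpha\colon\cP\to\cP$. Then $\gamma=\alpha\otimes\psi_1$ is an endomorphism of the relative twisted de Rham complex $\cP\otimes_\cR\cC_f^\mu$, and it specializes to a representative of $k_s^*$ for each $s$.

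On all these sheaves we may differentiate coefficients in $s$. For a map $\beta$ write $\dot\beta=\partial_s\circ\beta-\beta\circ\partial_s$. Semilinearity with respect to $\partial_s$ gives
\[\dot\Psi(Q)=[h,\Psi(Q)],\qquad\dot\psi_0(v)=-\psi_0(v)h,\qquad\dot\psi_1(m)=h\psi_1(m).\]
By the first identity the chain map $\beta(v)=\dot\alpha(v)+\alpha(v)h$ is $\Psi$-semilinear. By the second it lifts the zero map, so $\beta=d\eta+\eta d$ for a $\Psi$-semilinear $\eta$. By the third,
\[\dot\gamma=\beta\otimes\psi_1=d(\eta\otimes\psi_1)+(\eta\otimes\psi_1)d.\]
Apply this to forms independent of $s$ and integrate each coefficient of $\hbar$ along a segment $[s_0,s_1]\subset\Delta$. The order of the pole in $\hbar$ is bounded along the segment by compactness. So the integral of $\eta\otimes\psi_1$ is a $\C\pp$-linear map of sheaves on $Z$, and it is a homotopy between $k_{s_0}^*$ and $k_{s_1}^*$.
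\end{proof}

\subsection{Reduction to a change of coordinates}
For a transition $g$ defined near a critical point $z$ put $J(g)=r_0(z)r_1(z)$. This number is multiplicative under composition. For a point transition it is $\det d\Phi(z)$.

\begin{thm}\label{thm:transition}
Let $g\colon(X,f)\to(X',f')$ be a transition defined near $z\in\Crit(f)$. Near $z$ there are a biholomorphism $\Phi$ and a sign $\varepsilon$ such that $f'\circ\Phi=f$, the maps $\Phi$ and $\chi_0$ agree on the complex space $\Crit(f)$, and
\[g^*=\varepsilon\,\Phi^*,\qquad J(g)=\varepsilon\det d\Phi(z).\]
\end{thm}
\begin{proof}
Composing with a point transition and using Example \ref{ex:pullback}, we may assume that $X=X'$ and $\chi_0=\id$. Then $f$ and $f'$ have the same critical space $Z$, and $\Psi$ has the form \eqref{eq:ABC}.

\textbf{Step 1: rescaling.} For a symbol $P$ polynomial in $t$ put $P^s=P(x,sp,st,s\hbar)$. Define operators on $X\times\C_s\times\C_t$ by
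\[\tilde x=x+A^s,\quad\tilde p=p+s^{-1}B^s,\quad\tilde t=t+s^{-1}C^s,\quad\tilde s=s,\quad\tilde q=q-s^{-2}C^s.\]
By Lemma \ref{lm:order} they are holomorphic near $\{z\}\times\C_s\subset j^10$, including at $s=0$. The triple $(\tilde x,\tilde p,\tilde t)$ equals $(x,p,t)$ at $s=0$ and $(\Psi(x),\Psi(p),\Psi(t))$ at $s=1$.

We check the hypotheses of Lemma \ref{lm:generators}, for which we may assume $s\neq0$. The map $P\mapsto P^s$ comes from the substitution $t\mapsto st$, so it is an algebra homomorphism commuting with $*$. Since
\[(\tilde x,\ s\tilde p,\ s\tilde t,\ s\hbar)=(\Psi(x)^s,\ \Psi(p)^s,\ \Psi(t)^s,\ \hbar^s),\]
all five operators are self-adjoint and the relations not involving $\tilde q$ hold. Next, $e=s\partial_s-\theta$ commutes with every $P^s$, and $[e,s]=s$. So $[e,\tilde x_i]=0$ and $[e,y]=-y$ for $y=\tilde p_i,\tilde t,\hbar$. The identity $s\tilde q=-\hbar e-\tilde t$ now shows that $\tilde q$ commutes with $\tilde x,\tilde p,\hbar$, that $[s,\tilde q]=\hbar$ and that $[\tilde t,\tilde q]=\hbar\tilde q$.

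We obtain a QCT $\tilde\Psi$ which fixes $s$ and specializes to $\id$ at $s=0$ and to $\Psi$ at $s=1$. Its contactomorphism $\tilde\chi$ fixes $j^10$ pointwise.

\textbf{Step 2: Moser's argument.} Regard $f'$ as a function on $X\times\C_s$. Apart from an equation which determines $t$, the Legendrian $\tilde\chi^{-1}(j^1f')$ is given by
\[p+s^{-1}b(x,sp)=df'\bigl(x+a(x,sp)\bigr),\qquad q=s^{-2}c(x,sp).\]
The first equation holds at $(x,p)=(z,0)$ for all $s$. Its Jacobian with respect to $p$ at that point is
\[\det\bigl(1-s\operatorname{Hess}f'(z)\,\partial_pa(z,0)\bigr).\]
This polynomial in $s$ is nonzero at $0$. It is also nonzero at $1$, where the equation defines the graph of $df$. Choose a simply connected open set $U\subset\C$ which contains $0$ and $1$ and avoids its roots.

Near $\{z\}\times U$ the Legendrian is then $j^1F$ for a function $F(x,s)$ with $F(x,0)=f'(x)$, $F(x,1)=f(x)$ and $d_xF(z,s)=0$. Write $c=\sum c_{ij}p_ip_j$, as Lemma \ref{lm:order} allows. The second equation says that $F$ is killed by the vector field
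\[\partial_s-\sum_{i,j}c_{ij}(x,s\,d_xF)\,(\partial_iF)\,\partial_{x_j}.\]
The curve $\{z\}\times U$ is a trajectory. After shrinking $U$ slightly, the nearby trajectories define a biholomorphism $\tilde\Phi(x,s)=(\Phi_s(x),s)$ with $\Phi_0=\id$ and $F\circ\tilde\Phi=f'$. The components of $\partial_s\Phi_s$ lie in the ideal $\tilde\Phi^*(\partial_1F,\dots,\partial_nF)=(\partial_1f',\dots,\partial_nf')$. Hence each $\Phi_s$ is the identity on the complex space $Z$.

\textbf{Step 3: the sign.} Choose all square roots of Jacobians to be $1$ at $s=0$. Then $\tilde\Phi$ and $\tilde\Psi$ become families of transitions
\[(X\times U,f')\xrightarrow{\ \tilde\Phi\ }(X\times U,F)\xrightarrow{\ \tilde g\ }(X\times U,f').\]
Their composite $k$ has $k_0=\id$, so $k_1^*=\id$ by Proposition \ref{prop:homotopy}. That is, $\tilde g_1^*=\Phi^*$ for $\Phi=\Phi_1^{-1}$.

Let $\ell_0,\ell_1$ be the tangent spaces at $z$ to the zero section and to the graph of $df'$. The symplectomorphism underlying $k_s$ preserves both, and it is the identity on $\ell=\ell_0\cap\ell_1=\mathrm T_zZ$. It also preserves the perfect pairing between $\ell_0/\ell$ and $\ell_1/\ell$. So its determinants on $\ell_0$ and $\ell_1$ are mutually inverse, which means that $J(k_s)^2=1$. By continuity $J(k_s)=1$, and thus $J(\tilde g_1)=\det d\Phi(z)$.

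Finally, $g$ and $\tilde g_1$ have the same QCT, so they differ only by signs in $r_0$ and $r_1$. If $\varepsilon$ is the product of these two signs, then $g^*=\varepsilon\tilde g_1^*$ and $J(g)=\varepsilon J(\tilde g_1)$.
\end{proof}

\begin{example}
Take $n=1$, $f'=x^2/2$ and $\chi(x,p,t)=(x+\nu p,\,p,\,t+\nu p^2/2)$ with $\nu\neq1$. Then $F=x^2/(2-2s\nu)$ and $\Phi(x)=(1-\nu)^{-1/2}x$. The maps $\chi_0$ and $\chi_1$ have Jacobians $1$ and $(1-\nu)^{-1}$, so $\det d\Phi$ is a square root of their product, as the theorem asserts.
\end{example}

\section{Comparison with the DT sheaf}

In this section we recall the gluing rule for $\phi_{L\cap M}$ and prove Theorem \ref{A}.

\subsection{The DT sheaf in charts}
By \cite[Theorem 3.1]{Bus14} the space $L\cap M$ is a d-critical locus, and each chart $(X,f)$ of Section \ref{sect:charts} is a critical chart. The virtual canonical bundle is $K_L\otimes K_M$ on the reduced intersection, and in a chart it is identified with $K_X^{\otimes2}$ by projecting $L$ and $M$ to $X$. The orientation is $K_L^{1/2}\otimes K_M^{1/2}$, and $e_L\otimes e_M\mapsto dx$ trivializes the orientation torsor of the chart.

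We need only the following part of the defining property of the DT sheaf. It is the case of \cite[Theorem 6.9]{BBDJS} in which the embedding of critical charts has codimension zero.
\begin{itemize}
\item[(DT1)] Each chart gives a local identification $(\phi_{L\cap M},T)\cong(\phi_f,T)$.
\item[(DT2)] Given two charts, let $\Phi\colon X\to X'$ be a local biholomorphism with $f'\circ\Phi=f$ which commutes with the embeddings of the complex space $L\cap M$. Let $\varepsilon$ be the locally constant sign by which it changes the trivializations, so that $(e'_L/e_L)(e'_M/e_M)=\varepsilon\det d\Phi$ at the points of $L\cap M$. Then the two identifications differ by $\varepsilon\Phi^*\colon\phi_{f'}\to\phi_f$.
\end{itemize}

\subsection{Proof of the main theorem}

\begin{thm}\label{thm:main}
For all $\lambda,\mu\in\C$ the complex $\sfM^\lambda_L\otimes^\bL_{\sfW_S}\sfM^\mu_M$ with the operator $D$ of Section \ref{sect:connection} is a differential perverse sheaf, and there is an isomorphism of differential perverse sheaves
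\[\sfM^\lambda_L\otimes^\bL_{\sfW_S}\sfM^\mu_M\cong\RH^{-1}\bigl(\phi_{L\cap M},e^{2\pi i(\lambda+\mu)}T\bigr).\]
\end{thm}
\begin{proof}
Subtracting $\lambda+\mu$ from $N$ multiplies $\exp(-2\pi iN)$ by $e^{2\pi i(\lambda+\mu)}$. So \eqref{eq:tensor}, Theorem \ref{thm:local} and (DT1) give such an isomorphism in every chart. In particular, the left side is perverse.

Consider two charts near a point $z\in L\cap M$, and apply Theorem \ref{thm:transition} to the transition \eqref{eq:change}. The two identifications of the left side with a twisted de Rham complex differ by $g^*=\varepsilon\Phi^*$. Since $J(g)=\varepsilon\det d\Phi(z)$, the two identifications of the right side also differ by $\varepsilon\Phi^*$, by (DT2). As $\kappa_f\circ\Phi^*=\Phi^*\circ\kappa_{f'}$, the two local isomorphisms agree near $z$.

Morphisms of perverse sheaves form a sheaf, also when the stalks are infinite-dimensional \cite[Section 10.2]{KS90}. Applied over $\C\pp$, this shows that the local isomorphisms glue. Applied over $\C$, it shows that the result commutes with $D$.
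\end{proof}

\begin{remark}
Our $T$ is the ordinary monodromy in the $n$-dimensional charts, which is the normalization used in the proof in \cite[Section 7]{GS23}. The twisted monodromy of \cite{BBDJS}, recalled in \cite[Section 6.4]{GS23}, is $(-1)^nT$. With that normalization the scalar in Theorem \ref{thm:main} reads $e^{2\pi i(\lambda+\mu+n/2)}$, and it disappears for $\lambda=\mu=n/4$. The sign is already visible for $f=\sum x_i^2$, where $\hbar\partial_\hbar+\hbar^{-1}f$ acts on the class of $dx$ by $n/2$.
\end{remark}

\end{document}
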